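\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mf}{\mathsf{M}}
\newcommand{\dd}{\mathsf{d}}

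\begin{document}

\title[Ordinary vs fully simple duality for all Jack parameters]{Ordinary vs fully simple duality for all Jack parameters and refined topological recursion in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the ordinary vs fully simple duality of Bychkov, Dunin-Barkowski, Kazarian and Shadrin from Schur functions to Jack polynomials. For every Jack parameter and every weight, the $n$-point functions on each side are given by finite formulas in those of the other side. We formulate a refined topological recursion for rational spectral curves of any degree and show that, in general position, the duality preserves it. This proves the $b$-deformation of the Borot--Garcia-Failde conjecture, and refined topological recursion for rationally weighted double $b$-Hurwitz numbers with internal faces.
\end{abstract}

\maketitle
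\tableofcontents

\section{Introduction}

This paper starts from the work \cite{BDKS21} of Bychkov, Dunin-Barkowski, Kazarian and Shadrin. They consider partition functions related by $Z=\cD Z^\vee$, where $\cD$ multiplies each Schur function by a product over contents, and express the $n$-point functions of either one through those of the other. From this they deduce the conjecture of Borot and Garcia-Failde \cite{BG} that fully simple maps satisfy topological recursion, proved independently in \cite{BCG}. They also conjecture topological recursion on both sides for weighted double Hurwitz numbers with internal faces \cite[Conjecture~4.4]{BDKS21}.

For Schur functions this programme has been completed. The last conjecture was proved in \cite{BCCG,BDKS22} on the ordinary side and in \cite{ABDKS23} on the fully simple side. The duality led to the moment--cumulant relations of higher order free probability \cite{BCGLS}, and its compatibility with topological recursion is known for general spectral curves \cite{ABDKS22,ABDKS24}.

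Much less is known when Schur functions are replaced by Jack polynomials with parameter $\alpha$. This is the setting of $\beta$-ensembles, of non-orientable surfaces, and of the $b$-Hurwitz numbers of Chapuy and Do\l\k{e}ga \cite{CD}. The refined topological recursion of \cite{CE,KO,Os} is defined for curves of degree two; see \cite{FO} for a recent account. The closest result to ours is due to Chidambaram, Do\l\k{e}ga and Osuga \cite{CDO}. They prove that recursion for maps, and for single $b$-Hurwitz numbers with internal faces for four weights with curves of degree two. They note that their method would give analytic continuation for any rational weight, and leave the recursion in higher degree open. Fully simple maps already require curves of arbitrary degree.

We prove three results, each for every $\alpha>0$. The duality holds for all weights and all partition functions (Theorem~\ref{th:dual}). In general position it preserves a refined topological recursion, which we formulate in any degree (Theorem~\ref{th:transfer}). Finally, the deformation of \cite[Conjecture~4.4]{BDKS21} holds, with rational weights allowed in place of polynomial ones (Theorem~\ref{th:Hurwitz}). A special case is the Borot--Garcia-Failde conjecture for all $\alpha$ (Theorem~\ref{th:maps}).

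The vertex operator formulas of \cite{BDKS21} are special to $\alpha=1$. We use instead the Lax operator of Nazarov and Sklyanin \cite{NS}, viewed as a Dunkl operator at infinity as in \cite{SV}. As a result our formulas are finite sums of iterated residues rather than sums over graphs. The recursion is treated only on rational curves. We do not claim that it produces symmetric differentials from arbitrary initial data; in our theorems the symmetry comes from the partition function.

\subsection{Organisation of the paper}
Section~\ref{sec:op} sets up the operators. Section~\ref{sec:maps} formulates the recursion and states the theorem on fully simple maps. Section~\ref{sec:dual} contains the general statements and the proof of the duality. Theorem~\ref{th:transfer} is proved in Section~\ref{sec:transfer} and Theorem~\ref{th:Hurwitz} in Section~\ref{sec:Hurwitz}.

\begin{remark}
All arguments proceed order by order in $2g-2+n$ and remain valid after truncation. In statements about small parameters $t$, the bound on $t$ may depend on the order.
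\end{remark}

\section{Operators on the Fock space}\label{sec:op}

Fix $\alpha>0$. Let $p_k$ be the power sums, and put
\[
\epsilon_1=\hbar\sqrt\alpha,\qquad \epsilon_2=-\hbar/\sqrt\alpha,\qquad \bb=\sqrt\alpha-1/\sqrt\alpha,\qquad q_k=-\epsilon_2p_k .
\]
Let $\cF=\C((\hbar))[[q_0,q_1,\dots]]$, where $q_0$ is a parameter that commutes with all operators. For $\phi\in\C[[y,\hbar]]$ with constant term $1$, define $\cD_\phi$ on Jack polynomials by
\[
\cD_\phi P^{(\alpha)}_\lambda=\prod_{(i,j)\in\lambda}\phi\big(\epsilon_1(j-1)+\epsilon_2(i-1)\big)\,P^{(\alpha)}_\lambda .
\]
For $\alpha=1$ this is the operator of \cite{BDKS21}. On $\cF[[X]]$ consider the $\cF$-linear map $\Tr\colon X^k\mapsto q_k$ and the operators
\[
D=X\partial_X,\qquad \delta=\sum_{k\ge1}kX^k\partial_{q_k},\qquad
L=\hbar\bb D+\hbar^2\delta+\Pi\sum_{k\ge1}q_kX^{-k},
\]
where $\Pi$ removes negative powers of $X$. The next lemma is a form of the commutation relations of \cite{CD}. We include a short proof.

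\begin{lemma}\label{lem:ext}
The operator $\cD_\phi$ extends to $\cF[[X]]$ so that it commutes with $L$ and $\Tr$, and $\cD_\phi X=X\phi(L)\cD_\phi$.
\end{lemma}

\begin{proof}
Put $X=X_1$ and $p_k=X_1^k+\dots+X_m^k$. In degrees less than $m$, this identifies polynomials in $X,q_1,q_2,\dots$ with polynomials in $X_1,\dots,X_m$ symmetric in the last $m-1$ variables. Let $s_{ij}$ be the transpositions, with $s_{ii}=1$. Then $\Tr$ becomes $-\epsilon_2\sum_js_{1j}$, and $L$ becomes the first of the Cherednik operators
\[
\Xi_i=\epsilon_1X_i\partial_{X_i}-\epsilon_2\sum_{j\ne i}\frac{X_{\max(i,j)}}{X_i-X_j}(1-s_{ij})+\epsilon_2(i-1).
\]
We use the following standard facts \cite{KS}. The $\Xi_i$ commute. A symmetric polynomial $\Phi(\Xi)$ commutes with permutations, acts on $P^{(\alpha)}_\lambda$ by evaluation at $\Xi_i=\epsilon_1\lambda_i+\epsilon_2(i-1)$, and satisfies $\Phi(\Xi)X_1=X_1\Phi(\Xi_1+\epsilon_1,\Xi_2,\dots,\Xi_m)$.

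Solve $f(y+\epsilon_1)-f(y)=\log\phi(y)$. Then $\exp\sum_i\big(f(\Xi_i)-f(\epsilon_2(i-1))\big)$ has all the required properties. They determine it, so it is independent of $m$.
\end{proof}

An element $f\in\C[[\hbar,X,q_0,q_1,\dots]]$ is determined by its \emph{components}
\[
f_{l,n}(X;X_1,\dots,X_n)=[\hbar^l]\prod_{j=1}^n\Big(\sum_{k\ge0}X_j^k\partial_{q_k}\Big)f\Big|_{q=0}.
\]
We call $f$ a \emph{family}, and a \emph{scalar} if it does not depend on $X$. The \emph{weight} of $f_{l,n}$ is $l+n$. We write $f^{(k)}$ for the part of weight $k$, and $f_+=f-f^{(0)}$. With $f(X;X_I)=\sum_l\hbar^lf_{l,|I|}(X;X_I)$ we have
\begin{equation}\label{eq:comp}
\begin{gathered}
fg=\sum_{I_1\sqcup I_2=I}f(X;X_{I_1})g(X;X_{I_2}),\qquad
\Tr f=\sum_{j\in I}f(X_j;X_{I\setminus j}),\\
\delta f=X'\partial_{X'}f(X;X',X_I)\big|_{X'=X},\\
Lf=\hbar\bb Df+\hbar^2\delta f+\sum_{j\in I}X_j\frac{f(X;X_{I\setminus j})-f(X_j;X_{I\setminus j})}{X-X_j}.
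\end{gathered}
\end{equation}
Thus $L$ and $\Tr$ raise the weight by one, and
\begin{equation}\label{eq:comm}
[L,X]=(\hbar\bb+\Tr)X.
\end{equation}

Formulas \eqref{eq:comp} also make sense for families of holomorphic functions $f(z;z_I)$ on a curve with a function $X(z)$. Every operator below is \emph{local}: a component of its value involves finitely many derivatives of $f$, at tuples formed from the points $z,z_j$. Finitely many jets can be interpolated by polynomials. Hence an identity between local operators that holds on formal series continues analytically to such families. We use this without further comment.

A \emph{partition function} is a series $Z=\exp(\hbar^{-2}\Mf)$ with $\Mf\in\C[[\hbar,q_1,q_2,\dots]]$ vanishing at $q=0$. For $g\in\frac12\mathbb Z_{\ge0}$ we denote the $(2g,n)$-component of $\Mf$ by $\Mf_{g,n}$. The $n$-point functions are $W_{g,n}=D_1\cdots D_n\Mf_{g,n}$, where $D_j=X_j\partial_{X_j}$. Put
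\[
\cW=\delta\Mf,\qquad y=\cW^{(0)}=W_{0,1},\qquad \hat y=Z^{-1}LZ=\cW+L .
\]
The $(2g,n)$-component of $\cW$ is $D\Mf_{g,n+1}$.

\begin{remark}\label{rem:sym}
Suppose that $X$ and the components of $\cW$ are rational in a coordinate $z$. Since mixed derivatives commute, a polar divisor of $d_z\Mf_{g,n+1}$ whose equation involves $z_j$ is also a polar divisor of $d_{z_j}\Mf_{g,n+1}$. So it suffices to locate the poles in $z$ for generic $z_I$.
\end{remark}

\section{Fully simple maps and refined topological recursion}\label{sec:maps}

\subsection{Definition}
Let $t=(t_1,\dots,t_h)$. The partition functions of ordinary and fully simple maps are
\begin{equation}\label{eq:maps}
Z=\mathrm{const}\cdot\big(\cD_{1+y}\,e^{q_2/2\hbar^2}\big)\big|_{q\to q+t},\qquad Z^\vee=\cD_{1+y}^{-1}Z .
\end{equation}
For $\alpha=1$ they are those of \cite{BDKS21}.

The following interpretation for $\alpha=2$ is the orthogonal version of an argument of \cite{BG}; we do not use it in proofs. Put $\epsilon_2=-1/N$ and $p_k=\operatorname{tr}Y^k$. Then $Z$ is the average of $\exp\sum_kp_k\operatorname{tr}M^k/2k$ in the formal model of real symmetric $N\times N$ matrices $M$. Expansion in zonal polynomials shows that $Z^\vee$ is the average of $\exp(N\operatorname{tr}YM/2)$. Its coefficients are the averages of products of disjoint cycles $M_{12}M_{23}\cdots M_{k1}$. By Wick's theorem these count fully simple maps on all surfaces, orientable or not.

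\subsection{Formulation of refined topological recursion}
A \emph{spectral curve} $(X,y,\cP)$ consists of the following data on $\Sigma=\C P^1$.
\begin{itemize}
\item Rational functions $X,y$ vanishing at $z=0$, with $X'(0)\neq0$, such that the map $(X,y)$ is generically injective. The zeros of $dX/X$ are called \emph{critical points}. They must be simple, with $y$ finite and $dy\ne0$ there.
\item A finite set $\cP$ of \emph{marked nodes}. These are ordered pairs $(p,\bar p)$ of non-critical points with the same image in $\C^*\times\C$. A point that is first in a pair occurs nowhere else in $\cP$.
\end{itemize}
Let $\Gamma$ be the normalisation of the curve $X(z)=X(\bar z)$ with its diagonal component removed. A bar denotes the exchange $z\leftrightarrow\bar z$, and $\Delta f=f-\bar f$. Given generic $z_I$, the \emph{special points} of $\Gamma$ are the points $(a,a)$ with $a$ critical, the points with $\bar z=z_j$ for some $j\in I$, and the marked nodes.

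\begin{definition}\label{def:TR}
A partition function satisfies the \emph{refined topological recursion} on $(X,y,\cP)$ if the components of $\cW$ are rational in $z,z_I$ and the following hold.
\begin{itemize}
\item \emph{(Initial conditions)} $W_{0,1}=y$ and $\Mf_{0,2}=\log\dfrac{z_1^{-1}-z_2^{-1}}{X_1^{-1}-X_2^{-1}}+\mathrm{const}$.
\item \emph{(Loop equations)} There are families $A,B$ of rational functions on $\Gamma\times\Sigma^n$, invariant under $z\leftrightarrow\bar z$ and without poles at the special points, such that
\begin{equation}\label{eq:loop}
\cW^2+L\cW=\cW A+\hbar^2\delta A+B .
\end{equation}
Here $\delta A=X'\partial_{X'}A(z,\bar z;z',z_I)|_{z'=z}$.
\item \emph{(Projection property)} For $k\ge1$ and generic $z_I$, the form $\cW^{(k)}dX/X$ has poles only at the first coordinates of special points, except that for $k=1$ it may have simple poles at the zeros and poles of $X$.
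\end{itemize}
\end{definition}

The families $A,B$ are not extra data, and these conditions do form a recursion. Put
\[
R=\cW_+(\cW_+-A_+)+L\cW-\hbar^2\delta A .
\]
Note that $R^{(k)}$ involves only the parts of $\cW$ and $A$ of weight less than $k$.

\begin{proposition}
The spectral curve and $\Mf_{1/2,1}$ determine all $\Mf_{g,n}$. Namely,
\begin{equation}\label{eq:A}
A_+=\cW_++\overline{\cW}_++\frac{\Delta R}{\Delta y},
\end{equation}
and for $k\ge2$, in an affine coordinate in which the special points are finite,
\begin{equation}\label{eq:rec}
\Big(\cW^{(k)}\frac{dX}{X}\Big)(z_0)=
-\sum_{\text{critical}}\Res\frac{dz_0}{z_0-z}\frac{R^{(k)}}{\Delta y}\frac{dX}X
-\sum_{\text{other special}}\Res\frac{dz_0}{z_0-z}\frac{\Delta R^{(k)}}{\Delta y}\frac{dX}X .
\end{equation}
\end{proposition}

\begin{proof}
In weight zero \eqref{eq:loop} gives $A^{(0)}=y+\bar y$ and $B^{(0)}=-y\bar y$. The rest of it reads
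\begin{equation}\label{eq:B}
\Delta y\,\cW_++R=yA_++B_+ .
\end{equation}
Applying $\Delta$ gives \eqref{eq:A}. At a critical point $dX/(X\Delta y)$ is regular, so \eqref{eq:B} gives the principal part of $\cW^{(k)}dX/X$. At the other special points $A$ and $\overline\cW$ are regular, so \eqref{eq:A} gives it. A rational form is the sum of its principal parts.
\end{proof}

\begin{remark}
For $\bb=0$ and $\Mf_{1/2,1}=0$ one recovers the usual recursion. Indeed, for the usual differentials take $A=\cW+\overline\cW+X_1/(X-X_1)$, the last term being a $(0,1)$-component. Regularity of $A$ and $B$ at the critical points then amounts to the linear and quadratic loop equations, and the poles at $\bar z=z_j$ cancel.

When $\deg X=2$ and $A$ has no components with $n>0$, as for ordinary maps, \eqref{eq:loop} is the loop equation of a $\beta$-ensemble, on which \cite{CE,KO,CDO} are based. In general the potential is replaced by the family $A$, which \eqref{eq:A} computes along with $\cW$.
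\end{remark}

\subsection{Refined topological recursion for fully simple maps}
The curve does not depend on $\alpha$. As in \cite{BDKS21}, put $x=a+\gamma(z+1/z)$ and $V=x-\sum_kt_kx^{k-1}$. The numbers $a,\gamma$ solve $[z^0]V=0$ and $[z^{-1}]V=1/\gamma$, and equal $0,1$ at $t=0$. Let $w(z)$ be the polynomial part of $V$, and put $X=1/x$ and $y=wx-1$. Let $\cP$ consist of the pairs $(p,1/p)$ with $w(p)=w(1/p)$ and $|p|>1$.

\begin{theorem}\label{th:maps}
Let $t$ be small. Assume that the zeros and critical points of $w$ are simple, and that $w'(p)\ne0$ for $(p,1/p)\in\cP$. Then for every $\alpha$ the function $Z^\vee$ of \eqref{eq:maps} satisfies the refined topological recursion on $(w,y,\cP)$, with
\[
\Mf^\vee_{1/2,1}=\frac\bb2\log\frac{w^2}{z^2w'}-\bb\sum_{\cP}\log(1-z/p)+\mathrm{const}.
\]
\end{theorem}

Here and below a marked node is counted with the order of vanishing of $\Delta y$.

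\begin{proof}
This is Theorem~\ref{th:Hurwitz}(b) for $\phi=1+y$ and $S=z^2$, after a rescaling of $z$.
\end{proof}

\begin{example}
Let only $t_3$ be non-zero, and let $t_3\to0$ with $t_3z$ fixed. Then $w\sim z-t_3z^2$ and $p\sim1/t_3$. So $W^\vee_{1/2,1}\to\bb\sum_{k\ge1}4^{k-1}(t_3w)^k$. The coefficient $4^{k-1}$ counts triangulations of a M\"obius band with $k$ vertices, all on the boundary.
\end{example}

\section{Dualities}\label{sec:dual}

\subsection{Duality formulation}
Let $Z$ be any partition function and let $\phi$ be as in Section~\ref{sec:op}. Put $Z^\vee=\cD_\phi^{-1}Z$, and call the auxiliary variable on its side $w$. We identify functions of $w,w_j$ with functions of $X,X_j$ through
\[
w=X\,\phi(y(X))\big|_{\hbar=0}.
\]

Suppose that $\hat a$ is multiplication by a function $a(X)$ plus an operator that raises the weight. Then
\[
(\zeta-\hat a)^{-1}=\sum_{j\ge0}(\zeta-a)^{-1}\big((\hat a-a)(\zeta-a)^{-1}\big)^j
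\]
is a finite sum in each weight. Its components are rational in $\zeta$, with poles at $a(X)$ and the $a(X_j)$. We write $\Res$ for the sum of the residues at these poles. Thus $\Res f(\zeta)(\zeta-\hat a)^{-1}d\zeta=f(\hat a)$ is given in each weight by finitely many derivatives and divided differences of $f$. Define $\hat w=X\phi(\hat y)$ and
\begin{equation}\label{eq:U}
\cU f=\sum_{n\ge0}\frac1{n!}\Res_{\zeta_0,\dots,\zeta_n} f(\zeta_0;\zeta_1,\dots,\zeta_n)\,
\frac{d\zeta_0}{\zeta_0-\hat w}\Tr\frac{d\zeta_1}{\zeta_1-\hat w}\cdots\Tr\frac{d\zeta_n}{\zeta_n-\hat w}\,1 ,
\end{equation}
where $f$ is written in the coordinate $w$. The operator $\cU$ is local and is built from $\cW$ and $\phi$ alone. The difference $1-\cU$ raises the weight.

\begin{theorem}\label{th:dual}
The series $Z^\vee$ is a partition function, and $\cW=\cU\cW^\vee$. Explicitly, for all $g\in\frac12\mathbb Z_{\ge0}$ and $n\ge0$,
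\begin{equation}\label{eq:dual}
w\partial_w\Mf^\vee_{g,n+1}=\bigg(\sum_{j=0}^{2g+n}(1-\cU)^j\,\cW\bigg)_{2g,\,n}.
\end{equation}
The inverse formula is obtained by exchanging the two sides and replacing $\phi$ by $1/\phi$. Moreover, $\cU$ preserves scalars, $\cU1=1$, and
\begin{equation}\label{eq:int}
\cU\,w=\hat w\,\cU,\qquad \cU\,\hat y^\vee=\hat y\,\cU,\qquad \cU\Tr=\Tr\cU .
\end{equation}
\end{theorem}

For $\alpha=1$ and integer genera, \eqref{eq:dual} is another closed form of \cite[Theorems~4.10 and~4.11]{BDKS21}. The following is immediate from \eqref{eq:dual}.

\begin{corollary}\label{cor:rat}
Let $X(z)$ and $\phi(y)$ be rational. If the components of $\cW$ are rational, so are those of $\cW^\vee$. If the former have poles only along $X_i=X_j$ and where some $z_i$ lies in a fixed finite set, then the same holds for the latter with a larger finite set and with the divisors $w_i=w_j$ added.
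\end{corollary}

\subsection{Topological recursions}
From now on, except in Section~\ref{sec:dualproof}, $\phi$ is rational and independent of $\hbar$. A \emph{puncture} is a point $z\neq0$ where $y=\infty$, or where $X$ or $w$ equals $0$ or $\infty$. \emph{General position} means the following.
\begin{itemize}
\item[(G1)] $(w,y,\cP)$ is a spectral curve, and no critical point of $X$ or $w$ is a puncture.
\item[(G2)] At each pole $p$ of $y$, each of $X,w$ has a zero or a pole, and $\Delta y$ does not vanish at the points of $\Gamma$ over $(p,p)$.
\item[(G3)] At each other puncture $\phi(y(z))$ has a simple zero or pole, and one of $X,w$ is finite and non-zero. The corresponding one of $d\Mf_{1/2,1}$, $d\Mf^\vee_{1/2,1}$ is regular there.
\end{itemize}

\begin{theorem}\label{th:transfer}
If $Z$ satisfies the refined topological recursion on $(X,y,\cP)$ and \textup{(G1)--(G3)} hold, then $Z^\vee$ satisfies it on $(w,y,\cP)$.
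\end{theorem}

Now let $\phi=\prod_i(1+u_iy)^{\nu_i}$, with distinct $u_i\neq0$ and $\nu_i=\pm1$. Put $d=\sum\nu_i$, $S(z)=\sum_{k=1}^\ell s_kz^k$ with $s_\ell\ne0$, and $T(x)=\sum_{k=1}^ht_kx^k$. Weighted double $b$-Hurwitz numbers with internal faces have the partition function
\begin{equation}\label{eq:Hur}
Z=\mathrm{const}\cdot\Big(\cD_\phi\exp\sum_k\frac{s_kq_k}{k\hbar^2}\Big)\Big|_{q\to q+t}.
\end{equation}
Its genus zero part does not depend on $\alpha$, because $\alpha$ enters Theorem~\ref{th:dual} only through $\hbar\bb$. So the disc and cylinder theorems of \cite[Sections~2.1 and~2.2]{BCCG} apply. They provide polynomials $K_i(z)$ of degree $\ell$ and a Laurent polynomial $\Theta(z)$ with exponents in $[-h,\ell]$. These depend holomorphically on small $t$, and equal $1+u_iS$ and $S$ at $t=0$. The initial conditions of Definition~\ref{def:TR} hold for
\begin{equation}\label{eq:curve}
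X=z\prod_iK_i(z)^{-\nu_i},\qquad y=\Theta(z)-T(1/X).
\end{equation}
Let $\cP$ consist of the pairs $(p,\bar p)$ with the same image such that $\bar p$ is near $0$ and $p$ is near another zero $p_0\in\Sigma$ of $X$. It is empty for $t=0$.

\begin{theorem}\label{th:Hurwitz}
Assume that the finite zeros and poles of $\phi(S(z))$ are simple, and that the critical points of $z/\phi(S(z))$ are finite and simple. Let $t$ be small, possibly zero.
\begin{itemize}
\item[(a)] The function \eqref{eq:Hur} satisfies the refined topological recursion on $(X,y,\cP)$, with
\begin{equation}\label{eq:half}
\Mf_{1/2,1}=\frac\bb2\log\frac{d(1/z)}{d(1/X)}-\bb\sum_\cP\log\frac{1-z/p}{1-z/p_0}+\mathrm{const}.
\end{equation}
\item[(b)] In general position, $Z^\vee=\cD_\phi^{-1}Z$ satisfies it on $(X\phi(y),y,\cP)$. The function $\Mf^\vee_{1/2,1}$ is given by \eqref{eq:half} with $w$ in place of $X$.
\end{itemize}
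\end{theorem}

\begin{remark}
For polynomial $\phi$, which is the setting of \cite[Conjecture~4.4]{BDKS21}, general position does hold generically. Leave aside the case $d=\ell=1$, where $Z$ does not depend on $t$. Let $\phi$ and $\phi'$ have simple non-zero roots, let $t\to0$ along a ray with $t_h\neq0$, and put $m=(d\ell-1)h-\ell$. If $m\le0$, then $w$ is linear in $z$. Otherwise $w$ is a polynomial of degree $dm+1$, which after rescaling tends to $\zeta(1-\zeta^m)^d$. This gives $m$ simple critical points. Near each root of $1-\zeta^m$ we have $w\sim\mathrm{const}\cdot\phi(y)$ in the coordinate $y$. This gives $d-1$ more simple critical points and $d$ simple zeros, all away from the node at $y\approx0$.
\end{remark}

\subsection{Special cases and examples}
Put $Q=D\log w$. In weight zero Theorem~\ref{th:dual} says $W_{0,1}=W^\vee_{0,1}$. For $k\ge1$, the part $\cW^{(k)}$ enters $\cU$ in weight $k$ only through $\cU y$, where its coefficient is $X\phi'(y)\,dy/dw=1-1/Q$. Hence
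\begin{equation}\label{eq:top}
\cW^{\vee(k)}\frac{dw}w-\cW^{(k)}\frac{dX}X\quad\text{depends only on weights less than $k$.}
\end{equation}
The contribution of $L$ to $(\cU y)^{(1)}$ has the two components $\frac{w_1}{w-w_1}-\frac{X_1}{X-X_1}$ and $\frac\bb2(D-1)(1-1/Q)$. Integrating, we get
\begin{equation}\label{eq:one}
\Mf_{0,2}-\Mf^\vee_{0,2}=\log\frac{w_1^{-1}-w_2^{-1}}{X_1^{-1}-X_2^{-1}},\qquad
\Mf_{1/2,1}-\Mf^\vee_{1/2,1}=\frac\bb2\log\frac{d(1/w)}{d(1/X)} .
\end{equation}
For $\phi=1+y$ and $\alpha=2$, Theorem~\ref{th:dual} relates trace moments and cumulants of entries of an orthogonally invariant ensemble, to all orders in $1/N$. The first correction is the subject of \cite{CM}.

\subsection{Duality proof}\label{sec:dualproof}
\begin{proof}[Proof of Theorem~\ref{th:dual}]
Assume first that $Z^\vee$ is a partition function, and put $Z=\cD_\phi Z^\vee$. Define $\cW=\hbar^2\delta\log Z$, $\hat y$ and $\hat w$ as before, allowing negative powers of $\hbar$ for the moment. Put $\cU'f=Z^{-1}\cD_\phi(fZ^\vee)$. By Lemma~\ref{lem:ext}, $\cU'$ preserves scalars, fixes $1$ and satisfies \eqref{eq:int}. Since $\cW=\hat y1$ and $\cW^\vee=\hat y^\vee1$, it follows that
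\begin{equation}\label{eq:mon}
\cW=\cU'\cW^\vee,\qquad
\cU'(w^{k_0}q_{k_1}\cdots q_{k_n})=\hat w^{k_0}\Tr\hat w^{k_1}\cdots\Tr\hat w^{k_n}1 .
\end{equation}

Give $X$ degree $1$ and $q_k$ degree $k$. The operators $L$ and $\Tr$ preserve the degree, and every monomial of $\cW^\vee$ has $k_0\ge1$. So \eqref{eq:mon} expresses each homogeneous part of $\cW$ through parts of lower degree. By induction $\cW$ has no negative powers of $\hbar$, and $Z$ is a partition function. Replacing $\phi$ by $1/\phi$ gives the converse implication.

Finally, \eqref{eq:U} and \eqref{eq:mon} agree on monomials, so $\cU'=\cU$. Formula \eqref{eq:dual} is the geometric series for $\cU^{-1}$.
\end{proof}

\section{Proof that the duality preserves the recursion}\label{sec:transfer}

In this section $Z$ satisfies Definition~\ref{def:TR}. Corollary~\ref{cor:rat} and \eqref{eq:one} give rationality and the initial conditions for $Z^\vee$.

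\subsection{Loop equations}
Let $F\subset\Sigma\setminus\{0\}$ consist of one or two points that are not punctures. We say that $X$ has \emph{type 1} at $F$ if it is injective near $F$, and \emph{type 2} if near $F$ it is a double covering of a disc, possibly ramified or disconnected. Assume that each of $X,w$ has one of these types.

Take a small neighbourhood $U$ of $F$ that covers in this way a union $V$ of discs centred at $X(F)$. Consider the tuples of points of $U\setminus F$ in which distinct points have distinct values of $X$ and of $w$. Let $\cV$ be the space of families holomorphic on these tuples, with locally uniform convergence of each component. Let $\cV^k$ consist of the families of weight at least $k$. All our operators are continuous on $\cV$. By Runge's theorem, a function of $X$, $\hat y$ or $\hat w$ that is holomorphic near the values at $F$ is a pointwise limit of polynomials in that operator, if $U$ is small.

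Let $\Omega$ be the closed span of the elements $X^a\hat y^ec$, where $c$ is a scalar and $e$ is less than the type. In type~1 it consists of the families holomorphic in $z\in U$. In type~2 it consists of the right-hand sides of \eqref{eq:loop}, with $A,B$ holomorphic scalar-valued functions on $V$. Indeed, $A$ and $B$ are recovered weight by weight by interpolation between the two sheets. This is continuous, because holomorphic functions that converge locally uniformly off a divisor converge everywhere. The same argument shows the following.
\begin{itemize}
\item The spaces $\Omega+\cV^k$ are closed, and their intersection is $\Omega$.
\item An element $f\in\cV^k$ lies in $\Omega+\cV^{k+1}$ if and only if $f^{(k)}=a(X)y+b(X)$ with $a,b$ holomorphic on $V$ (and $a=0$ in type~1).
\end{itemize}
Call $\cW$ \emph{admissible} at $F$ if $\hat y1\in\Omega$ in type~1, and if $\hat y^21\in\Omega$ in type~2. By Remark~\ref{rem:sym}, the first condition says that $\cW$ is holomorphic on $U$ in all variables. The second is the loop equation near $F$.

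The key step is that the loop equation for $1$ implies the same equation for many other scalars. In type~2, call a scalar $c$ \emph{good} if $\hat y^2c\in\Omega$.

\begin{lemma}\label{lem:closed}
In type~2, the closed span $N$ of the elements $X^a\hat y^ec$ with $e\le1$ and $c$ good is stable under $\hat y$.
\end{lemma}

\begin{proof}
Put $x=1/X$ and $\dd=X\hat y$. By \eqref{eq:comm},
\begin{equation}\label{eq:dx}
[\dd,x]=-\hbar\bb-\Tr .
\end{equation}
We may replace $(X,\hat y)$ by $(x,\dd)$ in the definitions of $\Omega$, of good scalars and of $N$. By \eqref{eq:dx} it suffices to prove two claims: $\dd^2c\in N$ for good $c$, and $\Tr N$ consists of good scalars.

Consider families $f(z,z';z_I)$ with two distinguished arguments, and let $\sigma$ exchange these arguments. Put
\[
\dd_1f=\dd f+\epsilon_2\frac{f(z',z')-f(z',z)}{x-x'},\qquad \dd_2=\sigma\dd_1\sigma,\qquad \Tr_2f=\Tr'f+\epsilon_2f(z,z),
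\]
where $\dd$ acts in $z$ and $\Tr'$ in $z'$. In the variables of Lemma~\ref{lem:ext} we have $\dd_1=Z^{-1}X_1\Xi_1Z$ and $\Tr_2=-\epsilon_2\sum_{j\ge2}s_{2j}$. The operator $X_1\Xi_1$ is a multiple of the first Dunkl operator in the variables $1/X_i$, and Dunkl operators commute \cite{Du}. Therefore
\begin{equation}\label{eq:two}
[\dd_1,\dd_2]=0,\qquad \Tr_2\dd_1=\dd\Tr_2,\qquad [\dd_1,P(x')]=-\epsilon_2P^{[1]}\sigma,
\end{equation}
where $P$ is a polynomial and $P^{[1]}=(P(x)-P(x'))/(x-x')$.

Let $\Omega_2$ be the closed span of the elements $x^ax'^b\dd_1^e\dd_2^{e'}c$ with $e,e'\le1$. It is $\sigma$-invariant. By interpolation in both variables, its elements have leading terms $\sum y^ey'^{e'}c_{ee'}(x,x')$ with holomorphic $c_{ee'}$. Define $\Omega_2'\subset\Omega_2$ by requiring $c$ to be good when $e=e'=1$. Relations \eqref{eq:two} give $\dd_2\Omega\subset\Omega_2$ and $\dd_2N\subset\Omega_2'$. For $e\le1$ they also give
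\[
\dd_1^2P(x')\dd_2^ec=P(x')\dd_2^e\dd^2c-\epsilon_2\big(\dd_1P^{[1]}\dd^ec+P^{[1]}\dd_2\dd^ec\big).
\]
By \eqref{eq:dx} and \eqref{eq:two}, $[\dd_1,P^{[1]}]\dd^ec$ is a sum of generators with at most one operator $\dd_i$. Hence
\begin{equation}\label{eq:star}
\dd_1^2P(x')\dd_2^ec\equiv P(x')\dd_2^e\dd^2c-e\,\epsilon_2P^{[1]}\dd^2c
\end{equation}
modulo $\Omega_2$, and modulo $\Omega_2'$ if $c$ is good.

\emph{First claim.} Let $c$ be good, so that $\dd^2c=(\dd A(\xi)+B(\xi))|_{\xi=x}$. Suppose that $\dd^2A(\xi)$ and $\dd^2B(\xi)$ lie in $\Omega+\cV^k$. Subtracting holomorphic $\Omega$-valued functions, we get holomorphic $\cV^k$-valued functions $\tilde A(\xi)$ and $\tilde B(\xi)$. Apply \eqref{eq:star} to the Taylor series of $A$ and $B$. It shows that $\dd_1^2\dd_2^2c$ is congruent modulo $\Omega_2$ to a family $E$ of weight at least $k$, with
\[
E^{(k)}=y(z')\,\tilde A^{(k)}(x')(z)+\tilde B^{(k)}(x')(z).
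\]
Since $\dd_1^2\dd_2^2c$ is $\sigma$-invariant, $E-\sigma E\in\Omega_2$. As a function of $z$, $\sigma E^{(k)}$ has the form $a(X)y+b(X)$, and therefore so does $E^{(k)}$. Taking $z'$ on each of the two sheets shows the same for $\tilde A^{(k)}$ and $\tilde B^{(k)}$. So $k$ can be replaced by $k+1$. By induction $A(\xi)$ and $B(\xi)$ are good, that is, $\dd^2c\in N$.

\emph{Second claim.} By the first claim and \eqref{eq:dx}, $\dd N$ lies in the closed span of $N$ and the elements $x^ac$ with arbitrary scalars $c$. Hence $\dd N\subset\Omega$ and $\dd^2N\subset\Omega$. The space $\Omega_2'$ is also spanned by the elements $x^a\dd_1^e\sigma f$ with $f=x^b\dd^{e'}c$, under the same condition on $c$. The map $\Tr_2$ sends them to $x^a\dd^e(\Tr f+\epsilon_2f)$, so $\Tr_2\Omega_2'\subset\Omega$.

Now let $f\in N$. By \eqref{eq:star} and the first claim, $\dd_1^2\sigma f\in\Omega_2'$. Applying $\Tr_2$ gives $\dd^2(\Tr f+\epsilon_2f)\in\Omega$. Since $\dd^2f\in\Omega$, the scalar $\Tr f$ is good.
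\end{proof}

\begin{proposition}\label{prop:local}
If $\cW$ is admissible at $F$, then so is $\cW^\vee$.
\end{proposition}

\begin{proof}
There is a closed subspace $N\ni1$ of $\cV$ with the following property.
\begin{quote}
$(*)$ It is stable under $X$ and $\hat y$, and $N\cap\cV^k$ is the closed span of words in $X,\hat y$ applied to scalars from $N\cap\cV^k$.
\end{quote}
In type~1 take the families holomorphic on $U$ in all variables. In type~2 use Lemma~\ref{lem:closed}.

The operator $\hat w=X\phi(\hat y)$ is a limit of polynomials in $X,\hat y$, and $X=\hat w\phi(\hat y)^{-1}$ is a limit of polynomials in $\hat w,\hat y$. So by \eqref{eq:int} the space $N^\vee=\cU^{-1}N$ has property $(*)$ for $w,\hat y^\vee$.

Let $\Phi$ be a word in $w,\hat y^\vee$. On $U$ its weight zero part equals $a(w)y+b(w)$, with $a,b$ holomorphic on a fixed neighbourhood of $w(F)$, and with $a=0$ if $w$ has type~1. For a scalar $c\in N^\vee\cap\cV^k$ we get
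\[
\Phi c-a(w)\hat y^\vee c-b(w)c\in N^\vee\cap\cV^{k+1}.
\]
Restrict to a smaller neighbourhood adapted to $w$, and let $\Omega^\vee$ be the analogue of $\Omega$ there. Descending induction on $k$ shows that $N^\vee\cap\cV^k$ lands in the closed space $\Omega^\vee+\cV^l$, for every $l$. Hence $N^\vee$ lands in $\Omega^\vee$. It contains $\hat y^\vee1$ and $(\hat y^\vee)^21$.
\end{proof}

\begin{corollary}\label{cor:loop}
Under \textup{(G1)}, $Z^\vee$ satisfies the loop equations, and it has the projection property away from the punctures.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:local} to three kinds of sets $F$: a single point that is not first in a marked node, a marked node, and a generic point of a component of the curve $\Gamma^\vee$ attached to $w$. In each case $\cW$ is admissible by Definition~\ref{def:TR}. The local solutions $A^\vee,B^\vee$ obey \eqref{eq:A} and \eqref{eq:B}. So they are the germs of one pair of rational families on $\Gamma^\vee\times\Sigma^n$.
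\end{proof}

\subsection{Projection property}
It remains to consider the punctures. In weight one, \eqref{eq:one} and (G2), (G3) give what is required. We must show that $\cW^{\vee(k)}dw/w$ is regular at each puncture $p$ for $k\ge2$.

\begin{lemma}\label{lem:G3}
This holds at a puncture satisfying \textup{(G3)}.
\end{lemma}

\begin{proof}
Let $\cH$ be the space of families holomorphic in all variables on a small disc around $p$, and put $y_0=y(p)$.

Suppose first that $X(p)\in\C^*$, so that $\cW\in\cH$. If $\phi(y_0)=0$, then $w$ is a local coordinate and $\hat w$ preserves $\cH$. So $\cU$ is an automorphism of $\cH$, and
\[
\cU(w\cH)=\hat w\cH=X(\hat y-y_0)\cH .
\]
By \eqref{eq:comm} this space contains $X(\hat y-y_0)X^{-1}1=\cW-y_0-\hbar\bb-q_0$. Hence $\cW^\vee\equiv y_0+\hbar\bb+q_0$ modulo $w\cH$. If $\phi(y_0)=\infty$, use $1/w$ and $\hat w^{-1}\cH=(\hat y-y_0)\cH$ instead. This gives $\cW^\vee\equiv y_0$ modulo $w^{-1}\cH$. In both cases $\cW^{\vee(k)}$ vanishes at $p$ for $k\ge2$.

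Suppose now that $w(p)\in\C^*$. Assume that $\cW^\vee$ lies in $\cH$ in weights less than $k$; for $k=2$ this follows from (G3) and \eqref{eq:one}. Discard all its other weights, and apply the case just proved to the inverse duality. By \eqref{eq:top}, $\cW^{(k)}dX/X-\cW^{\vee(k)}dw/w$ is regular at $p$. The first term is regular, so the second is too. With Remark~\ref{rem:sym} this completes the induction.
\end{proof}

At poles of $y$ we need a bound when several arguments move together. Let $F$ be a set of zeros of $X$, or a set of poles of $X$. At each of its points choose a coordinate $u$ with $X^{\pm1}=u^r$. Let any subset of the arguments of a function approach points of $F$ as $u=\tau^{1/r}v$, with the $v$'s and the other arguments fixed and generic. The function is \emph{bounded at $F$} if it always stays bounded as $\tau\to0$. A point of $\Gamma$ counts as one argument, and approaches $F\times F$.

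\begin{lemma}\label{lem:bound}
Assume that $\Delta y$ does not vanish at the points of $\Gamma$ over $F\times F$. Let $k\geq1$, and assume Definition~\ref{def:TR}, except that poles at $F$ are allowed in weights greater than $k$. Then $\cW^{(j)}$, $A^{(j)}$ and $R^{(j+1)}$ are bounded at $F$ for $1\le j\le k$.
\end{lemma}

\begin{proof}
In the coordinates $v$ the polar divisors stay away from the generic points of the diagonals. So products, $L$ and $\delta$ preserve boundedness, and the statement on $R^{(j+1)}$ follows from the others. The family $\cW^{(1)}$ is bounded by inspection, and so is
\begin{equation}\label{eq:A1}
A^{(1)}=\cW^{(1)}+\overline\cW^{(1)}+\hbar\bb\,D\log\Delta y+\frac{X_1}{X-X_1}.
\end{equation}

Let $j\ge2$ and let $R^{(j)}$ be bounded. Take $\Mf_{g,n}$ with $2g-1+n=j$, and let $J$ be the set of moving arguments. Let $\rho_i$ be the coefficient of a given negative power of $\tau$ in $D_i\Mf_{g,n}$. It is rational in the $v$'s and quasi-homogeneous of negative degree.

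Let $i\in J$. By the projection property $\rho_i$ has no pole at $v_i=0$. It has none along $X_i=X_l$ either, because by \eqref{eq:A} the principal part there comes from the bounded function $\Delta R^{(j)}/\Delta y$. So $\rho_i$ is polynomial in $v_i$. The identity $D_l\rho_i=D_i\rho_l$ then shows that it is polynomial in all the $v$'s. Having negative degree, it vanishes. For $i\notin J$ the same identity shows that $\rho_i$ does not depend on the $v$'s, so it vanishes too. Thus $\cW^{(j)}$ is bounded, and by \eqref{eq:A} so is $A^{(j)}$.
\end{proof}

\begin{lemma}\label{lem:G2}
For $k\ge2$, the form $\cW^{\vee(k)}dw/w$ is regular at a puncture $p$ satisfying \textup{(G2)}.
\end{lemma}

\begin{proof}
Let $u$ be a coordinate at $p$. Consider holomorphic families on the union of two small discs: a \emph{near} disc $|u/\tau-1|<c$, and a fixed generic \emph{far} disc. Estimates of operators refer to locally uniform bounds as $\tau\to0$, with $u/\tau$ as the coordinate on the near disc. Let $\chi$ be the indicator that $z$ lies in the near disc, and let $1/\lambda$ be the order of magnitude of $y$ there.

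By Lemma~\ref{lem:bound} and \eqref{eq:comp}, $\hat y-y=O(1)$. By \eqref{eq:comm}, also $X(\hat y-y)X^{-1}=O(1)$. Consider $(\eta-y)^{-1}$ for $\eta$ on contours around the images of the two discs. On the near contour it is $O(\lambda)$. On the far contour it is $O(1)$, and its product with $\chi$ is $O(\lambda)$. Let $\hat\chi$ be the spectral projector of $\hat y$ given by the near contour. The series for the resolvent yields
\begin{gather*}
\hat\chi=\chi+O(\lambda),\qquad \phi(\hat y)\hat\chi\,\chi\phi(y)^{-1}=\chi+O(\lambda),\\
\phi(\hat y)(1-\hat\chi)=(1-\chi)O(1)+O(\lambda).
\end{gather*}
The same estimates hold after conjugation by $X$. Put $G=\hat\chi\chi+(1-\hat\chi)(1-\chi)$ and $G'=\hat wGw^{-1}$. Then
\[
G=1+O(\lambda),\qquad G'=G_0+O(\lambda),\qquad G_0=\chi+(1-\chi)O(1)(1-\chi),
\]
and all three operators equal $1$ in weight zero.

Now $w$ tends to $0$ or $\infty$ on the near disc. So on both contours for $w$, the operators $\zeta(\zeta-w)^{-1}$ and $w(\zeta-w)^{-1}$ are $O(1)$. Therefore
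\[
\zeta(\zeta-\hat w)^{-1}=\zeta\,G(\zeta G-G'w)^{-1}=\zeta(\zeta-G_0w)^{-1}+O(\lambda)=O(1).
\]
By \eqref{eq:U} we get $\cU^{\pm1}=O(1)$. Since $G_0$ is block diagonal and equals $1$ on the near disc, we also get $\cU y=y+O(1)$. Hence $\cW^\vee_+=\cU^{-1}(\cW-\cU y)$ is bounded. So $\cW^{\vee(k)}dw/w$ has at most a simple pole at $p$. Its residue is independent of $z_I$, because the forms $d_zD_j\Mf^\vee_{g,n+1}$ are exact.

To find this constant, drop the far disc. Then $\cU=1+O(\lambda)$, and $\cU y-y$ is linear in $\hat y-y$ up to $O(\lambda)$. As in \eqref{eq:top}, this gives $Q\cW^{\vee(k)}-\cW^{(k)}=O(\lambda)$ for $k\ge2$. So this function vanishes on the exceptional divisor of the blow-up of $(p,\dots,p)$. On the divisor $z=p$ it is a non-zero multiple of the residue. By Corollary~\ref{cor:rat} it is holomorphic at a generic point where the two divisors meet. Hence the residue is zero.
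\end{proof}

Corollary~\ref{cor:loop} and Lemmas~\ref{lem:G3} and~\ref{lem:G2} prove Theorem~\ref{th:transfer}.

\section{Proof of refined topological recursion for Hurwitz numbers}\label{sec:Hurwitz}

Part (b) of Theorem~\ref{th:Hurwitz} follows from part (a), Theorem~\ref{th:transfer} and \eqref{eq:one}. As in \cite{BCCG,CDO}, we prove (a) first for $t=0$ and then deform.

\subsection{No internal faces}
For $t=0$ we have $w=z$ and $\cW^\vee=S(z)$. So $Z^\vee$ trivially satisfies the recursion. Apply Theorem~\ref{th:transfer} to the inverse duality. Conditions (G1)--(G3) hold unless $d=\ell=1$, and \eqref{eq:half} follows from \eqref{eq:one}.

If $d=\ell=1$, only the point $z=\infty$ needs another argument. Put $u=1/z$, and let $\cH$ consist of the families holomorphic near $u=0$. On the dual side $L\cH\subset u\cH$ and $\hat y^\vee u=s_1+Lu$. Hence $(1+u_i\hat y^\vee)^{-1}=u(u+u_i\hat y^\vee u)^{-1}$ also maps $\cH$ into $u\cH$. Write $\phi(y)=c_1y+c_0+O(1/y)$; here $c_0\ne0$ because $\infty$ is not critical. By partial fractions,
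\[
\phi(\hat y^\vee)u=c_1s_1+Eu,\qquad (E-c_0)\cH\subset u\cH=Eu\cH .
\]
So $\cU^{-1}$ is an automorphism of $\cH$ that carries the local coordinate $\xi=1/X-c_1s_1$ to $Eu$. It sends $\xi\cW-s_1c_0$ to $s_1(E-c_0)1\in Eu\cH$. Thus $\xi\cW-s_1c_0\in\xi\cH$, and $\cW_+$ is regular at $\infty$, as required.

\subsection{Rationality}
From now on a subscript $t$ marks the objects attached to \eqref{eq:Hur}. Let $\cO$ be the ring of rational functions of $z,z_I$ with coefficients holomorphic in small $t$, whose denominators do not vanish at $t=z=z_I=0$.

\begin{lemma}\label{lem:rat}
The components of $\cW_t$ belong to $\cO$.
\end{lemma}

\begin{proof}
Shifting $q$ in the identity $\cW_0=S(\hat w)1$ gives
\begin{equation}\label{eq:shift}
\cW_t=S\big(X\phi(\cW_t+L+\Pi\,T(1/X))\big)\,1 .
\end{equation}
We use a form of the kernel method. Consider operators $E$ on formal series that act in $z$, are linear over the series in $t$, preserve $\cO$, and become multiplications at $t=0$. Call $E$ \emph{elementary} if moreover $E(Pf)=E(P)f$ for some Weierstrass polynomial $P\in\C\{t\}[z]$ and all $f$. Multiplications by elements of $\cO$ independent of $z_I$ are elementary, and so is $\Pi\,T(1/X)$, with $P=z^h$. Sums and products of elementary operators are elementary.

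If $E$ is elementary and is a unit at $t=0$, then $E^{-1}$ is elementary. Indeed, $E(P)$ is a unit of $\cO$ times a Weierstrass polynomial $P'$ of the same degree as $P$. So $E$ maps $P\cO$ onto $P'\cO$. The induced map $\cO/P\to\cO/P'$ is a map of free modules of equal rank over the local ring of functions independent of $z$. It is invertible because it is so at $t=0$. Thus $E$ is bijective on $\cO$, and $E^{-1}(P'f)=E^{-1}(P')f$.

By \eqref{eq:curve} we have $y\in\cO$. So the operators $(1+u_iy+u_i\Pi\,T(1/X))^{\pm1}$ are elementary. In weight $k\ge1$, equation \eqref{eq:shift} reads $E\cW_t^{(k)}=f$, where $f$ is built from lower weights and lies in $\cO$ by induction. The linearisation $E$ is elementary. At $t=0$ it is the unit $1-X\phi'(y)S'(z)$. Hence $\cW^{(k)}_t\in\cO$.
\end{proof}

\subsection{Loop equations and projection property}
For small $t$ the zeros and poles of $X$ keep their orders, and $(X,y,\cP)$ is a spectral curve. We use the following fact.
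\begin{quote}
(H) Let $f(\xi,t)$ be meromorphic near a closed disc times $\{0\}$, and holomorphic near its boundary. If the Taylor coefficients of $f$ in $t$ are holomorphic in the disc, then so is $f$ for small $t$.
\end{quote}
Indeed, the negative Laurent coefficients of $f$ on the boundary vanish.

At fixed $X,X_I$, the shift $q\to q+t$ acts on a family by
\[
f(q+t)=\sum_{l\ge0}\frac1{l!}\Res_{z'_1=0}\cdots\Res_{z'_l=0}f(z;z_I,z'_1,\dots,z_l')\prod_{i=1}^lT(1/X'_i)\frac{dX'_i}{X'_i}.
\]
The Taylor coefficients in $t$ have new poles only over $X=0$. The shift adds to $L\cW$ the term $T(1/X)\cW$ and a polynomial in $1/X$ with scalar coefficients. Hence $\cW_t=\cW_0(q+t)$ satisfies \eqref{eq:loop} as a series in $t$, with
\begin{equation}\label{eq:At}
A_t=A_0(q+t)-T(1/X),\qquad B_t=B_0(q+t)+(\text{a polynomial in }1/X).
\end{equation}
By Lemma~\ref{lem:rat}, \eqref{eq:A} and \eqref{eq:B}, these are the expansions of meromorphic functions. We locate the poles by induction on the weight, for $z_I$ near a generic tuple, using Remark~\ref{rem:sym} for the other variables.

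\emph{Away from the special points of the undeformed curve and from the zeros $p_0\ne0$ of $X$,} (H) shows that $\cW^{(k)}_t$ is regular for $k\ge1$. At a pole of $X$ use a root of $1/X$ as the coordinate. Since $\cW_0^{(k)}$ vanishes there for $k\ge2$, so does $\cW_t^{(k)}$, and the value of $\cW_t^{(1)}$ does not depend on $t$.

\emph{Near a critical point, or a point with $\bar z=z_j$,} (H) and \eqref{eq:At} show that $A_t$ and $B_t$ are regular. By \eqref{eq:B} and induction, $\cW_t^{(k)}$ has a pole only at the deformed special point.

\emph{Near $(p_0,0)\in\Gamma$,} use the coordinate $u=X^{1/r}$. Lemma~\ref{lem:bound} applies to $F=\{0,p_0\}$, for $t=0$ and for small $t$. Indeed, $y(p_0)\ne0=y(0)$. If $r>1$, then $p_0=\infty$ and $r=d\ell-1$ is prime to $\ell$, so between two sheets at $\infty$ the difference $\Delta y=\Delta\Theta$ has a pole.

Thus $A_0^{(k)}$ is regular at $u=0$ for $k\ge1$. We claim that it vanishes there for $k\ge2$. If $y(p_0)=\infty$ at $t=0$, this follows from \eqref{eq:A}. Otherwise $r=1$, and at $X=0$ the terms of \eqref{eq:loop} containing $D$ or $\delta$ vanish. Subtract the equation at $z=0$, where $\cW_0=0$, from the equation at $z=p_0$. This gives $A_0=\cW_0(p_0)-q_0$, which has no terms of weight greater than one.

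By (H) and \eqref{eq:At}, $A_t^{(k)}$ is regular near $u=0$ for $k\ge1$, and its value at $u=0$ does not depend on $t$. Equation \eqref{eq:B} with $z$ and $\bar z$ exchanged shows that $B_t$ is regular at the marked nodes. This completes the loop equations. By \eqref{eq:A} and induction, $\cW_t^{(k)}$ has poles near $p_0$ only at $p_0$ and at the zeros of $\Delta y$, which are the marked nodes.

For $k=1$, formula \eqref{eq:A1} shows that the poles of $d\Mf_{1/2,1}$ near $p_0$ are simple. The residue at a marked node is $-\bb$ times its multiplicity, and the total residue near $p_0$ does not depend on $t$. At a critical point \eqref{eq:B} gives a simple pole with residue $-\bb/2$. This proves \eqref{eq:half}.

Finally, let $k\ge2$ and $t\ne0$. By \eqref{eq:curve}, $\Delta y$ has a pole at $(p_0,0)$. By induction and Lemma~\ref{lem:bound}, $\Delta R_t^{(k)}$ is bounded there. Hence
\[
\cW_t^{(k)}=A_t^{(k)}-\overline\cW_t^{(k)}-\Delta R_t^{(k)}/\Delta y
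\]
vanishes at $p_0$. This is the projection property at $p_0$, and Theorem~\ref{th:Hurwitz} is proved. \qed

\begin{thebibliography}{ABDKS24}
\bibitem[ABDKS22]{ABDKS22} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{A universal formula for the $x-y$ swap in topological recursion}, arXiv:2212.00320.
\bibitem[ABDKS23]{ABDKS23} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{Topological recursion, symplectic duality, and generalized fully simple maps}, arXiv:2304.11687.
\bibitem[ABDKS24]{ABDKS24} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{Symplectic duality via log topological recursion}, arXiv:2405.10720.
\bibitem[BCCG22]{BCCG} V.~Bonzom, G.~Chapuy, S.~Charbonnier, E.~Garcia-Failde, \emph{Topological recursion for Orlov--Scherbin tau functions, and constellations with internal faces}, arXiv:2206.14768.
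\bibitem[BCG21]{BCG} G.~Borot, S.~Charbonnier, E.~Garcia-Failde, \emph{Topological recursion for fully simple maps from ciliated maps}, arXiv:2106.09002.
\bibitem[BCGLS21]{BCGLS} G.~Borot, S.~Charbonnier, E.~Garcia-Failde, F.~Leid, S.~Shadrin, \emph{Functional relations for higher-order free cumulants}, arXiv:2112.12184.
\bibitem[BG17]{BG} G.~Borot, E.~Garcia-Failde, \emph{Simple maps, Hurwitz numbers, and topological recursion}, arXiv:1710.07851.
\bibitem[BDKS21]{BDKS21} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{Generalised ordinary vs fully simple duality for $n$-point functions and a proof of the Borot--Garcia-Failde conjecture}, arXiv:2106.08368.
\bibitem[BDKS22]{BDKS22} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{Symplectic duality for topological recursion}, arXiv:2206.14792.
\bibitem[CM25]{CM} G.~C\'ebron, J.~A.~Mingo, \emph{Infinitesimal freeness for orthogonally invariant random matrices}, arXiv:2506.05139.
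\bibitem[CD20]{CD} G.~Chapuy, M.~Do\l\k{e}ga, \emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}, arXiv:2004.07824.
\bibitem[CE06]{CE} L.~Chekhov, B.~Eynard, \emph{Matrix eigenvalue model: Feynman graph technique for all genera}, J. High Energy Phys. 12 (2006), 026.
\bibitem[CDO24]{CDO} N.~K.~Chidambaram, M.~Do\l\k{e}ga, K.~Osuga, \emph{$\mathfrak b$-Hurwitz numbers from refined topological recursion}, arXiv:2412.17502.
\bibitem[Dun89]{Du} C.~F.~Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989), 167--183.
\bibitem[FO26]{FO} V.~Fantini, K.~Osuga, \emph{Quantum modularity in refined topological recursion}, arXiv:2609.23864.
\bibitem[KO23]{KO} O.~Kidwai, K.~Osuga, \emph{Quantum curves from refined topological recursion: the genus 0 case}, Adv. Math. 432 (2023).
\bibitem[KS97]{KS} F.~Knop, S.~Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. 128 (1997), 9--22.
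\bibitem[NS13]{NS} M.~Nazarov, E.~Sklyanin, \emph{Integrable hierarchy of the quantum Benjamin--Ono equation}, SIGMA 9 (2013), 078.
\bibitem[Osu24]{Os} K.~Osuga, \emph{Refined topological recursion revisited: properties and conjectures}, Comm. Math. Phys. 405 (2024).
\bibitem[SV15]{SV} A.~N.~Sergeev, A.~P.~Veselov, \emph{Dunkl operators at infinity and Calogero--Moser systems}, Int. Math. Res. Not. (2015), no.~21.
\end{thebibliography}

\end{document}
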